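\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\I}{\mathrm{I}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\begin{document}

\title{Splitting types of nodal curves and B\'ezout's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bannai and Shirane showed that the splitting type of a nodal plane curve with respect to a simple contact conic is detected by two auxiliary curves through its nodes and tangent points. We give a short proof of their criterion, for all types and for possibly reducible curves. The hard implication follows from one application of B\'ezout's theorem, with no blowing-up. For irreducible curves, the same argument gives a criterion that is linear in the auxiliary curves.
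\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a smooth conic in the complex projective plane, and let $\pi:\bP^1\times\bP^1\to\bP^2$ be the double cover with branch curve $\Delta$. A plane curve $\Gamma$ splits with \textit{type $(m,n)$} when $\pi^{\ast}\Gamma$ is the sum of a curve of bidegree $(m,n)$ and its conjugate. Such decompositions carry information on the embedded topology of plane curves. Artal Bartolo and Tokunaga used the splitting of rational curves under $\pi$ to construct Zariski $k$-plets in \cite{AT}; Shirane used splitting numbers to separate curves whose complements have isomorphic fundamental groups in \cite{S1}; and Bannai and Shirane introduced the type $(m,n)$ and obtained from it a Zariski triple of nodal sextics with conics in \cite{BS}. A later approach to general double covers, through vector bundles, is developed in \cite{S2}.

The main theorem of \cite{BS} (Theorem~\ref{thm. split} below) characterizes type $(m,n)$ by the existence of curves $c_n=0$ and $c_{n-1}=0$, of degrees $n$ and $n-1$, in special position. Write $\gamma$, $\delta$, $l$ for equations of $\Gamma$, $\Delta$ and a tangent line of $\Delta$. The difficulty is to deduce from the special position that
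\[ \gamma\,l^{n-m},\qquad c_n^2,\qquad \delta\,c_{n-1}^2 \]
are linearly dependent. In \cite{BS} this is done by finding all base points of the linear system that they span, determining the contact orders of the branches there, resolving four kinds of base points by chains of blowing-ups, and computing the dimension and degree of the image of the resulting morphism. We know of no other proof in the literature.

In this paper we show that these steps can be omitted. With suitable weights on local coordinates, the hypotheses are read directly as lower bounds for orders of vanishing. These bounds already account for all $4n^2$ intersections of two curves of degree $2n$. Some non-trivial combination of the three forms exceeds the bound at one tangent point, so it is zero. Since only lower bounds are used, we never need to know how the given curves actually meet.

Several ideas are borrowed. The three forms come from \cite{BS}, where the count $4n^2$ appears as the vanishing of a self-intersection number, and where the tangent points are also decisive. Our proofs of the other implications are compact versions of those in \cite{BS}. Forcing one intersection too many on a member of a linear system is the device of Pl\"ucker's proof of Pascal's theorem, and Lemma~\ref{lem. weight} is well known. General criteria for curves to lie in a pencil were given by Falk and Yuzvinsky \cite{FY} for line arrangements, and by Cogolludo-Agust\'in and Marco Buzun\'ariz \cite{CM} for arbitrary curves. The latter requires equalities of intersection numbers along every branch and a connectedness condition on a resolution. We use neither result.

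In Section~\ref{sec. splitting}, we state and prove the criterion. In Section~\ref{sec. linear}, we weaken its conditions for irreducible curves and write them out for sextics.

\section{Splitting types of nodal curves with a contact conic}\label{sec. splitting}

We begin with the terminology of \cite{BS}. The symbol $\I_P$ stands for the local intersection number at $P$, and $\iota$ for the covering involution of $\pi$.

\begin{Def}
Let $\Gamma\subset\bP^2$ be a reduced, possibly reducible, curve of degree $d$.
\begin{enumerate}
\item $\Gamma$ is \textit{nodal} if it has no singularities other than nodes.
\item A smooth conic $\Delta$ is a \textit{simple contact conic} of $\Gamma$ if every $P\in\Gamma\cap\Delta$ is a smooth point of $\Gamma$ with $\I_P(\Gamma,\Delta)=2$.
\item $\Gamma$ is a \textit{splitting curve of type $(m,n)$} with respect to $\Delta$ if $\pi^{\ast}\Gamma=D^++D^-$, where $D^+$ is an effective divisor of bidegree $(m,n)$ and $D^-=\iota^{\ast}D^+$.
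\item A tangent line $L$ of $\Delta$ is \textit{general} if it meets $\Gamma$ transversally, that is, in $d$ distinct points. We write $T_0$ for the point $L\cap\Delta$.
\end{enumerate}
\end{Def}

Let $\Delta$ be a simple contact conic of $\Gamma$. Since $\Delta\not\subset\Gamma$, all but finitely many of its tangent lines are general. A general $L$ contains no node of $\Gamma$ and no point of $\Gamma\cap\Delta$; in particular $T_0\notin\Gamma$. We fix forms $\gamma$, $\delta$, $l$ defining $\Gamma$, $\Delta$, $L$.

Let $(\xi,\eta)$ be local analytic coordinates centered at $P\in\bP^2$, and let $w$ be a positive integer. The \textit{weighted order} $\nu(h)$ of a germ $h\in\bC\{\xi,\eta\}$ is the least value of $i+wj$ over the monomials $\xi^i\eta^j$ occurring in $h$. We apply $\nu$ to forms by passing to an affine chart containing $P$. Weighted orders add under multiplication, and $\nu(h)\geq1$ if $h(P)=0$. Since $\I_P(h,\eta)$ is the order of $h(\xi,0)$, we also have
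\begin{equation}\label{eq. contact}
\I_P(h,\eta)\geq w\quad\Longleftrightarrow\quad\nu(h)\geq w.
\end{equation}

\begin{Lem}[{cf.\ \cite[Lemma~5.1]{GP}}]\label{lem. weight}
Non-zero germs $h,h'$ satisfy $\I_P(h,h')\geq\nu(h)\,\nu(h')/w$.
\end{Lem}

\begin{proof}
For $w=1$ this is the standard fact that an intersection number is at least the product of the multiplicities. In general, substitute $\eta=\theta^w$. This turns $\nu$ into the multiplicity. It multiplies $\I_P(h,h')=\dim\bC\{\xi,\eta\}/(h,h')$ by $w$, because $\bC\{\xi,\theta\}$ is free of rank $w$ over $\bC\{\xi,\eta\}$.
\end{proof}

\begin{Th}[{Bannai--Shirane \cite[Theorem~2.4]{BS}}]\label{thm. split}
Given integers $0<m\leq n$, put
\[ d=m+n,\qquad k=n-m,\qquad \alpha=(m^2+n^2-d)/2. \]
Suppose that $\Gamma$ is a nodal curve of degree $d$, and that $\Delta$ is a simple contact conic touching it at $T_1,\dots,T_d$. The following are equivalent.
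\begin{itemize}
\item[\rm(i)] $\Gamma$ is a splitting curve of type $(m,n)$ with respect to $\Delta$.
\item[\rm(ii)] For every general tangent line $L$ of $\Delta$, there are forms $c_n$, $c_{n-1}$ of degrees $n$, $n-1$ such that
\begin{itemize}
\item[\rm(ii-a)] $l$ divides neither $c_n$ nor $c_{n-1}$;
\item[\rm(ii-b)] $\gamma\,l^k=c_n^2-\delta\,c_{n-1}^2$.
\end{itemize}
\item[\rm(iii)] Forms as in {\rm(ii)} exist for some general tangent line $L$.
\item[\rm(iv)] For every general tangent line $L$ of $\Delta$, there are $\alpha$ nodes $P_1,\dots,P_\alpha$ of $\Gamma$, $m$ points $Q_1,\dots,Q_m$ of $\Gamma\cap L$, and effective divisors $C_n$, $C_{n-1}$ of degrees $n$, $n-1$ such that
\begin{itemize}
\item[\rm(iv-a)] $P_1,\dots,P_\alpha\in C_n\cap C_{n-1}$ and $T_1,\dots,T_d\in C_n$;
\item[\rm(iv-b)] at each $Q_i$, both $C_n$ and $C_{n-1}$ are smooth and have intersection number $k$ with $\Gamma$;
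\item[\rm(iv-c)] $C_n$ has $\lceil k/2\rceil$ branches at $T_0$, of which $\lfloor k/2\rfloor$ are tangent to $\Delta$;
\item[\rm(iv-d)] $C_{n-1}$ has $\lceil (k-1)/2\rceil$ branches at $T_0$, of which $\lfloor (k-1)/2\rfloor$ are tangent to $\Delta$;
\item[\rm(iv-e)] no two of $\Gamma$, $\Delta$, $L$, $C_n$, $C_{n-1}$ share a component.
\end{itemize}
\item[\rm(v)] Points and divisors as in {\rm(iv)} exist for some general tangent line $L$.
\end{itemize}
\end{Th}

Conditions (iv-b)--(iv-d) presuppose $k>0$, and are regarded as empty when $k=0$ (see Remark~\ref{rem. k=0}).

\begin{proof}
The implications (ii)$\Rightarrow$(iii) and (iv)$\Rightarrow$(v) are immediate. For the others, fix a general tangent line $L$, and choose coordinates in which
\[ l=x,\qquad \delta=z^2-4xy,\qquad \pi(s:t,\,u:v)=(su:tv:sv+tu). \]
We identify forms in $x,y,z$ with their pull-backs, and write $f\mapsto\bar f$ for the exchange of $(s,t)$ and $(u,v)$. Then (i) says that $\gamma=f\bar f$ for a form $f$ of bidegree $(m,n)$. Put $r=sv-tu$, so that $r^2=\delta$ and $\bar r=-r$. A form of bidegree $(n,n)$ is a polynomial in $su,tv,sv,tu$, hence in $x,y,z,r$. It can therefore be written as $c_n+r\,c_{n-1}$, with $c_j\in\bC[x,y,z]$ homogeneous of degree $j$.

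\medskip
\noindent(iii)$\Rightarrow$(i).
The form $g=c_n+r\,c_{n-1}$ satisfies $g\bar g=\gamma\,s^ku^k$. By (ii-a), $s$ does not divide $g+\bar g=2c_n$. Exchanging $g$ and $\bar g$ if necessary, we may assume that $s\nmid\bar g$. Then $g=s^kf$, where $f$ has bidegree $(m,n)$ and $f\bar f=\gamma$.

\medskip
\noindent(i)$\Rightarrow$(ii) and (iv).
Let $\gamma=f\bar f$ with $D^+=\{f=0\}$, and write $s^kf=c_n+r\,c_{n-1}$. Multiplying this equation by its conjugate gives (ii-b), and
\begin{equation}\label{eq. c}
2\,c_n=s^kf+u^k\bar f,\qquad 2\,r\,c_{n-1}=s^kf-u^k\bar f.
\end{equation}
We check (iv-a)--(iv-e) for $C_j=\{c_j=0\}$. Condition (ii-a) is part of (iv-e).

(a) Near $T_i$ ($i\geq1$) we can write $\Delta=\{\eta=0\}$ and $\Gamma=\{\eta=\xi^2\}$, with $\pi$ given by $\eta=\theta^2$. As $\pi$ is unramified off $\Delta$, it follows that $\pi^{\ast}\Gamma$ is nodal. Thus $D^+$ and $D^-$ meet transversally, in $m^2+n^2$ points. Those fixed by $\iota$ are the $d$ points over $T_1,\dots,T_d$. The rest form $\alpha$ conjugate pairs, at which $r\ne0$, lying over nodes $P_1,\dots,P_\alpha$ of $\Gamma$. Now \eqref{eq. c} gives (iv-a).

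(b) The curve $\{u=0\}$ maps isomorphically onto $L$, so $f\bar f$ has only simple zeros on it. Of these, $m$ are zeros of $f$; let $Q_1,\dots,Q_m$ be their images. At such a zero, $f$ and $u$ are local coordinates, and $s$, $r$, $\bar f$ are units. By \eqref{eq. c}, each $c_j$ has the form $(\text{unit})f+(\text{unit})u^k$ there. This gives (iv-b).

(c), (d) Let $k>0$, and set $t=v=1$. At the point $s=u=0$ over $T_0$, the function $f$ is a unit, so $\sigma=sf^{1/k}$ and $\tau=\iota^{\ast}\sigma$ are local coordinates exchanged by $\iota$. Hence $r$ is a unit times $\sigma-\tau$, and $\xi=\sigma+\tau$, $\eta=(\sigma-\tau)^2$ are coordinates at $T_0$ with $\Delta=\{\eta=0\}$. The right-hand sides of \eqref{eq. c} are $\sigma^k\pm\tau^k$. So $\pi^{\ast}C_n$ consists locally of the $k$ lines $\sigma=\zeta\tau$ with $\zeta^k=-1$, and $\pi^{\ast}C_{n-1}$ of the $k-1$ lines with $\zeta^k=1$, $\zeta\ne1$. Each pair $\zeta\neq\zeta^{-1}$ gives one branch $(1+\zeta)^2\eta=(1-\zeta)^2\xi^2$, which is tangent to $\Delta$. If the number of lines is odd, the unpaired value $\zeta=-1$ gives the transversal branch $\xi=0$. This proves (iv-c) and (iv-d).

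(e) A point of $\Gamma$ other than the $P_i$, $T_i$, $Q_i$ has a preimage at which $f=0$ and $u\bar f\neq0$. By \eqref{eq. c} it lies on neither $C_j$. So neither $C_j$ contains a component of $\Gamma$, or the line $L$, which has $n$ such points. By (ii-b), $c_n$ and $\delta\,c_{n-1}$ are then coprime. Finally $\delta\nmid c_{n-1}$, since otherwise (ii-b) would make $\Gamma$ singular at $T_1$.

\medskip
\noindent(v)$\Rightarrow$(iii).
Let $c_j$ be an equation of $C_j$, and consider the forms
\[ F_1=\gamma\,l^k,\qquad F_2=c_n^2,\qquad F_3=\delta\,c_{n-1}^2 \]
of degree $2n$. They are pairwise coprime by (iv-e). At each of the distinct points $P_i$, $T_i$, $Q_i$, $T_0$, choose coordinates and a weight as in the following table. The last two rows are omitted if $k=0$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc|ccccc|c}
 & & & \multicolumn{5}{c|}{\text{lower bound for $\nu$ of}} & \\
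\text{points} & \{\eta=0\} & w & \gamma & l & \delta & c_n & c_{n-1} & a\\ \hline
P_1,\dots,P_\alpha & \text{arbitrary} & 1 & 2 & 0 & 0 & 1 & 1 & 2\\
T_1,\dots,T_d & \Delta & 2 & 2 & 0 & 2 & 1 & 0 & 2\\
Q_1,\dots,Q_m & \Gamma & k & k & 1 & 0 & k & k & 2k\\
T_0 & \Delta & 2 & 0 & 2 & 2 & k & k-1 & 2k
\end{array}
\]
The bounds are read off from (iv-a)--(iv-d) by \eqref{eq. contact}. In the last row, each branch contributes at least $1$, and each branch tangent to $\Delta$ at least $2$. In every row the bounds give $\nu(F_1),\nu(F_2),\nu(F_3)\geq a$, so every linear combination of the $F_j$ has $\nu\geq a$. Summing over all the points, we find
\begin{equation}\label{eq. count}
\sum\frac{a^2}{w}=(4\alpha+2d)+(4mk+2k^2)=2(m^2+n^2)+2(n^2-m^2)=4n^2.
\end{equation}

At $T_1$ there are only two monomials of weight $2$, namely $\xi^2$ and $\eta$. Hence there is $(\lambda_1,\lambda_2,\lambda_3)\neq(0,0,0)$ such that $F=\lambda_1F_1+\lambda_2F_2+\lambda_3F_3$ has $\nu(F)\geq3$ at $T_1$. Suppose that $F\neq0$. Since $F_1$ and $F_2$ are coprime, each irreducible factor of $F$ divides $G=F_1+\mu F_2$ for at most one $\mu\in\bC$. So we can choose $G$ coprime to $F$. By Lemma~\ref{lem. weight}, $\I_P(F,G)\geq a^2/w$ at each point of the table, and at $T_1$ this bound improves from $2$ to $3$. B\'ezout's theorem and \eqref{eq. count} now give
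\[ 4n^2=\sum_{P\in\bP^2}\I_P(F,G)\geq4n^2+1, \]
a contradiction. Thus $F=0$. No two of the $F_j$ are proportional, so no $\lambda_j$ is zero. Rescaling $c_n$ and $c_{n-1}$ turns $F=0$ into (ii-b), and (ii-a) holds by (iv-e).
\end{proof}

\begin{Rem}\label{rem. k=0}
For $k=0$, conditions (iv-b)--(iv-d) cannot be taken literally; for instance, (iv-d) asks for $-1$ tangent branches. One could instead read them as saying that $C_n$ and $C_{n-1}$ avoid $T_0$ and the $Q_i$. This does not affect our proof of (v)$\Rightarrow$(iii). The curves given by \eqref{eq. c} do avoid the $Q_i$, and $T_0\notin C_n$. They do not depend on $L$, so $T_0\notin C_{n-1}$ for all but finitely many $L$.

These exceptions cannot be removed, which is the reason for our convention. Let $c_1=0$ be a secant of $\Delta$ through $T_0$, and let $c_2$ be a general quadratic form. By Bertini's theorem, the quartic $c_2^2-\delta\,c_1^2=0$ is transversal to $L$, and its only singularities are the two nodes $c_1=c_2=0$. It has type $(2,2)$, and (iv-a) forces $C_1$ to be the secant.
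\end{Rem}

\section{A linear criterion for irreducible curves}\label{sec. linear}

The proof of (v)$\Rightarrow$(iii) used (iv-a)--(iv-d) only through the table, whose bounds are linear conditions on the coefficients of $c_n$ and $c_{n-1}$. When $\Gamma$ is irreducible, (iv-e) can be dropped as well.

\begin{Cor}\label{cor. linear}
In Theorem~\ref{thm. split}, assume that $\Gamma$ is irreducible, and fix a general tangent line $L$. Then $\Gamma$ is a splitting curve of type $(m,n)$ if and only if, for some $\alpha$ nodes $P_i$ and some $m$ points $Q_i\in\Gamma\cap L$, there are non-zero forms $c_n$, $c_{n-1}$ of degrees $n$, $n-1$ satisfying the bounds in the table.
\end{Cor}

\begin{proof}
Necessity follows from (i)$\Rightarrow$(iv). Conversely, take such forms. As $n<d$, neither is divisible by $\gamma$. The points $P_i$, $T_i$, $Q_i$ contribute at least $2\alpha+d+mk=nd$ to the intersection of $\{c_n=0\}$ with $\Gamma$. So $c_n$ does not vanish at the other $n$ points of $\Gamma\cap L$, and $l\nmid c_n$. Thus $F_1$ and $F_2$ are coprime. The form $F_3$ is proportional to neither of them, since it is not divisible by $\gamma$ and is not a square. The proof of (v)$\Rightarrow$(iii) therefore gives (ii-b) after rescaling. The proof of (iii)$\Rightarrow$(i) needs only (ii-b) and $l\nmid c_n$.
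\end{proof}

\begin{Ex}
Let $\Gamma$ be an irreducible nodal sextic with a simple contact conic $\Delta$. By Corollary~\ref{cor. linear}, it has type $(3,3)$ exactly when six of its nodes lie both on a conic and on a cubic through $T_1,\dots,T_6$. It has type $(2,4)$ exactly when, for some seven nodes and two points $Q_1,Q_2\in\Gamma\cap L$, there exist
\begin{enumerate}
\item a quartic through these nodes and $T_1,\dots,T_6$, touching $\Gamma$ at $Q_1,Q_2$ and $\Delta$ at $T_0$; and
\item a cubic through these nodes and $T_0$, touching $\Gamma$ at $Q_1,Q_2$.
\end{enumerate}
Here ``touching'' means having intersection number at least $2$, and the auxiliary curves are not assumed to be smooth or reduced.
\end{Ex}

\begin{thebibliography}{9}

\bibitem{AT}
E.~Artal Bartolo and H.~Tokunaga, \textit{Zariski $k$-plets of rational curve arrangements and dihedral covers}, Topology Appl. \textbf{142} (2004), 227--233.

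\bibitem{BS}
S.~Bannai and T.~Shirane, \textit{Nodal curves with a contact-conic and Zariski pairs}, Adv. Geom. \textbf{19} (2019), 555--572. Numbering and comparisons refer to arXiv:1608.03760.

\bibitem{CM}
J.~I.~Cogolludo-Agust\'in and M.~\'A.~Marco Buzun\'ariz, \textit{The Max Noether Fundamental Theorem is combinatorial}, arXiv:1002.2325.

\bibitem{FY}
M.~Falk and S.~Yuzvinsky, \textit{Multinets, resonance varieties, and pencils of plane curves}, arXiv:math/0603166.

\bibitem{GP}
E.~R.~Garc\'ia Barroso and A.~P{\l}oski, \textit{On the Milnor formula in arbitrary characteristic}, arXiv:1812.06512.

\bibitem{S1}
T.~Shirane, \textit{A note on splitting numbers for Galois covers and $\pi_1$-equivalent Zariski $k$-plets}, Proc. Amer. Math. Soc. \textbf{145} (2017), 1009--1017.

\bibitem{S2}
T.~Shirane, \textit{Double covers and vector bundles of rank two}, arXiv:2010.09243.

\end{thebibliography}

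\end{document}
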